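# The modular isomorphism problem for p-groups of odd order with metacyclic central quotient

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $p$ be an odd prime. We prove that a finite $p$-group $G$ with $G/Z(G)$ metacyclic is determined by its group algebra over any field of characteristic $p$. In particular, the modular isomorphism problem has a positive answer for all 2-generated $p$-groups of odd order with cyclic derived subgroup. Both statements are false for $p=2$.

## 1. Introduction

The modular isomorphism problem asks whether a finite $p$-group $G$ is determined by its group algebra over a field of characteristic $p$. García-Lucas, Margolis and del Río [8] found counterexamples for $p=2$. These are 2-generated, have cyclic derived subgroup, and have dihedral central quotient [15]. For odd $p$ the problem is open, and it has remained open even for 2-generated groups with cyclic derived subgroup.

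### Previous results

For odd $p$, the non-abelian 2-generated $p$-groups with cyclic derived subgroup are classified in [4] by ten integers $(p,m,n_1,n_2,o_1,o_2,o_1',o_2',u_1,u_2)$. García-Lucas, del Río and Stanojkovski [10] showed that the group algebra determines the first eight.

The best result for this class is due to García-Lucas and del Río [9]. They proved that $\mathbb F_pG$ determines:

* $u_2$ modulo $p$, and in most cases $u_1$ modulo $p$;
* the quotients $G/(G')^{p^3}$ and $G/\gamma_3(G)^p$;
* $G$ itself, if $|G|\le p^{11}$ or $(G/G')^{p^2}$ is cyclic.

They also exhibited $p-2$ families of groups of order $p^{12}$ which their methods do not separate.

Positive answers over all fields are known for abelian groups [5], metacyclic groups [1, 19, 16], groups with $|G:Z(G)|=p^2$ [6], and 2-generated groups of class two [3, 16]. Other recent results concern groups with centre of index $p^3$ [2], groups of class two with cyclic centre [7, 11], and groups with short Jennings series [20]. None of them covers the families left open in [9].

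### New results

**Theorem A.** *Let $p$ be odd, let $F$ be any field of characteristic $p$, and let $G$ be a finite $p$-group such that $G/Z(G)$ is metacyclic. If $FG\cong FH$ as $F$-algebras for a group $H$, then $G\cong H$.*

For odd $p$, the quotient $G/Z(G)$ is metacyclic if and only if it is 2-generated and $G'$ is cyclic (Lemma 5.1). So Theorem A settles the problem studied in [9, 10].

**Corollary.** *For odd $p$, every 2-generated finite $p$-group with cyclic derived subgroup is determined by its group algebra over any field of characteristic $p$.*

Theorem A puts no bound on the number of generators, the nilpotency class, or the order of $G'$. For odd $p$ it contains the results on abelian groups, metacyclic groups, groups with centre of index $p^2$, and 2-generated groups of class two.

The proof does not use the classification [4]. It rests on two further results. Let $k$ be an algebraic closure of $\mathbb F_p$. It is classical that an isomorphism $\psi:kH\to kG$ induces an algebra isomorphism $\psi_Z:kZ(H)\to kZ(G)$ (see §2). We show that $\psi_Z$ sends certain group elements to group elements.

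**Theorem B.** *Let $p$ be odd, let $G$ be a finite $p$-group with $G'$ cyclic, and let $\psi:kH\to kG$ be an isomorphism. Then $\psi_Z(Z(H)\cap H')=Z(G)\cap G'$.*

The second result is a relative version of Deskins' theorem.

**Theorem C.** *Let $p$ be odd and let $A_0\le A$ and $B_0\le B$ be finite abelian $p$-groups. If some $k$-algebra isomorphism $kB\to kA$ maps $kB_0$ onto $kA_0$, then some group isomorphism $B\to A$ maps $B_0$ onto $A_0$.*

The main external tool is the integral logarithm of Oliver and Taylor.

## 2. Preliminaries

Throughout, $p$ is odd and $G,H$ are finite $p$-groups. We write $g^h=h^{-1}gh$ and $[g,h]=g^{-1}g^h$. The subgroup generated by the $r$-th powers is $G^r$.

The existence of an isomorphism $FH\to FG$ amounts to the solvability in $F$ of a system of polynomial equations over $\mathbb F_p$. By the Nullstellensatz, it therefore suffices to prove Theorem A over $k=\overline{\mathbb F}_p$.

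Let $V(kG)$ be the group of elements of $kG$ of augmentation 1. Since $kG$ is local, every isomorphism $kH\to kG$ maps $V(kH)$ onto $V(kG)$.

### Standard facts on group algebras

See [18] and [16] for the facts in this subsection.

The span $[kG,kG]$ of the elements $uv-vu$ consists of the elements whose coefficients sum to zero on each conjugacy class. The $p$-th power map induces a well-defined additive map on $kG/[kG,kG]$.

The non-central class sums span the ideal $Z(kG)\cap[kG,kG]$ of $Z(kG)$, and $kZ(G)$ is a complement to it. Let $\pi_G:Z(kG)\to kZ(G)$ be the resulting algebra homomorphism. An isomorphism $\psi:kH\to kG$ induces the algebra isomorphism
$$\psi_Z=\pi_G\circ\psi:kZ(H)\to kZ(G).$$
It is characterised as follows:
$$\psi_Z(z)\text{ is the unique element of }kZ(G)\text{ congruent to }\psi(z)\text{ modulo }[kG,kG].\tag{1}$$

If $kG\cong kH$, then $Z(G)\cap G'\cong Z(H)\cap H'$ and $G/Z(G)G'\cong H/Z(H)H'$. If moreover $G'$ is cyclic, then $H'\cong G'$ [16, §§2.1, 3.1].

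If $G'=\langle a\rangle$, the ideal generated by $[kG,kG]$ is $(a-1)kG$. For a power $q$ of $p$, its $q$-th power is $(a^q-1)kG$. Hence $\psi$ induces an isomorphism $k[H/(H')^q]\to k[G/(G')^q]$.

### Groups with cyclic derived subgroup

For $r\equiv1\pmod p$ put $[i]_r=1+r+\dots+r^{i-1}$. Since $p$ is odd, $v_p([i]_r)=v_p(i)$. Also $[i+j]_r-[i]_r=r^i[j]_r$. So $i\mapsto[i]_r$ permutes the residues modulo any power of $p$.

**Lemma 2.1.** *Let $G'$ be cyclic of order $n$.*

1. *If $h\in G$ acts on $G'$ as the $r$-th power map, then $[g,h^i]=[g,h]^{[i]_r}$ and $(hd)^i=h^id^{[i]_r}$ for all $g\in G$, $d\in G'$ and $i\ge0$.*
2. *Every non-central conjugacy class is a union of cosets of the subgroup of order $p$ of $G'$.*
3. *If $q$ is a power of $p$, then $(gh)^q\equiv g^qh^q \pmod{(G')^q}$. In particular, $g\mapsto g^n$ is a homomorphism $G\to Z(G)$.*

*Proof.* Part 1 follows by induction on $i$. It shows that the class of $g$ contains $g\langle[g,h]\rangle$ for every $h$. This gives part 2 (compare [9, Lemma 1.1]).

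By the Hall–Petrescu formula, $g^qh^q=(gh)^q\prod_{i=2}^qc_i^{\binom qi}$ with $c_i\in\gamma_i(G)\le (G')^{p^{i-2}}$. We have $v_p\binom qi=v_p(q)-v_p(i)$, and $v_p(i)\le i-2$ for $i\geq 2$. This proves the congruence. Finally, $(g^n)^h=(g[g,h])^n=g^n$. ∎

### The integral logarithm

Let $W$ be the union of the rings of integers $R$ of the finite unramified extensions of $\mathbb Q_p$, and let $\varphi$ be its Frobenius automorphism. Then $W/pW=k$. The ring $W$ is the union of a chain of such rings $R$, each a $\mathbb Z_p$-direct summand of the next. So $W$ has a $\mathbb Z_p$-basis containing 1. All series below are evaluated with coefficients in some $R[1/p]$, where they converge.

Let $U(G)\subseteq WG$ be the preimage of $V(kG)$. It is a group, and the kernel of $U(G)\to V(kG)$ is $1+pWG=\exp(pWG)$.

Let $\mathcal C$ be the set of conjugacy classes of $G$, and put $K=W[1/p]$. Let $T:KG\to K[\mathcal C]$ be the linear map sending $g$ to its class $[g]$. Define an additive operator on $K[\mathcal C]$ by $\Phi(w[g])=\varphi(w)[g^p]$, and set
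$$\Gamma(u)=\Bigl(1-\frac1p\Phi\Bigr)T(\log u)\qquad(u\in U(G)).$$
We use the following results [17, Theorems 2.8, 6.2, 6.6 and 7.3].

* The map $\Gamma$ is a homomorphism from $U(G)$ to the additive group $W[\mathcal C]$.
* For an abelian $p$-group $A$ and each $R$, the sequence
$$1\to A\to U(A)\cap RA\xrightarrow{\ \Gamma\ }RA\to A\to1$$
is exact, where the last map is $\sum w_gg\mapsto\prod g^{\operatorname{Tr}_{R/\mathbb Z_p}(w_g)}$.

Replacing $R$ by its unramified extension of degree $|A|$ multiplies the traces by $|A|$. Hence, for abelian $A$,
$$\Gamma:U(A)\to WA\ \text{ is surjective with kernel }A.\tag{2}$$
For every $G$ we also have
$$\Gamma(\exp(py))=(p-\Phi)T(y)\qquad(y\in WG).\tag{3}$$

### A lemma on finite rings

**Lemma 2.2.** *Let $E$ be a finite ring. If two elements $\xi,\xi'$ of an $E$-module generate the same submodule, then $\xi=u\xi'$ for a unit $u$ of $E$.*

*Proof.* Write $\xi=\alpha\xi'$ and $\xi'=\beta\xi$. Then $(1-\beta\alpha)\xi'=0$ and $E\alpha+E(1-\beta\alpha)=E$. By Bass's theorem on semilocal rings [12, Theorem 20.9], the coset $\alpha+E(1-\beta\alpha)$ contains a unit $u$. It satisfies $u\xi'=\xi$. ∎

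## 3. Central units and the proof of Theorem B

**Proposition 3.1.** *Suppose that $G'$ is cyclic. Put $Z=Z(G)$ and $V=V(kG)$, and let $q=p^j$. If $u\in V^qV'$ is central in $kG$, then*
$$\pi_G(u)\in Z\cdot V(k[Z\cap G^q]).$$

*Proof.* Write $u=u_0(1+s)$, where $u_0=\pi_G(u)$ and $s\in\ker\pi_G$. Lift $u_0$ to $\tilde u_0\in U(Z)$. Lift $s$ to a $W$-linear combination $\tilde s$ of non-central class sums.

We first show that
$$T(\log(1+\tilde s))\in pW[\mathcal C].\tag{4}$$
We may assume that $G'\ne1$. Non-central classes have size divisible by $p$, so $T(\tilde s)\in pW[\mathcal C]$. Let $\widehat N$ be the sum of the elements of the subgroup of order $p$ of $G'$. By Lemma 2.1(2), $\tilde s\in\widehat N\,WG$. The element $\widehat N$ is central and $\widehat N^2=p\widehat N$. As $p$ is odd, for $i\ge2$ we obtain
$$\tilde s^{\,i}/i\in(p^{i-1}/i)WG\subseteq pWG.$$
This proves (4).

By hypothesis, $\tilde u_0(1+\tilde s)=v^qw\exp(py_0)$ for some $v\in U(G)$, $w\in U(G)'$ and $y_0\in WG$. Apply $\Gamma$. By (3) and (4),
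$$\Gamma(\tilde u_0)\in p^j\,\Gamma(v)+(p-\Phi)W[\mathcal C].$$
The operator $p^j-\Phi^j$ is divisible by $p-\Phi$, and $\Gamma(v)\in W[\mathcal C]$. Therefore
$$\Gamma(\tilde u_0)=\Phi^j\Gamma(v)+(p-\Phi)y\quad\text{for some }y\in W[\mathcal C].\tag{5}$$

Identify $WZ$ with the span of the central classes. Let $D$ be the $W$-span of the classes contained in $G^q$. Both are stable under $\Phi$, and we have $\Gamma(\tilde u_0)\in WZ$ and $\Phi^j\Gamma(v)\in D$.

The quotient $W[\mathcal C]/(WZ+D)$ is torsion-free, and $\Phi$ acts nilpotently on it. So $p-\Phi$ is injective on this quotient. By (5), $y=y_1+y_2$ with $y_1\in WZ$ and $y_2\in D$. Hence
$$\Gamma\bigl(\tilde u_0\exp(-py_1)\bigr)=\Phi^j\Gamma(v)+(p-\Phi)y_2\ \in\ WZ\cap D=W[Z\cap G^q].$$
Applying (2) to $Z\cap G^q$ and to $Z$ gives $\tilde u_0\exp(-py_1)\in Z\cdot U(Z\cap G^q)$. Now reduce modulo $p$. ∎

**Proof of Theorem B.** Let $z\in Z(H)\cap H'$. Then $\psi(z)$ is central and lies in $V(kG)'$. Proposition 3.1 with $q=|G|$ gives $\psi_Z(z)\in Z(G)$.

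By (1), $\psi_Z(z)$ and $\psi(z)$ have the same image in $k[G/G']$, and this image is 1. So $\psi_Z(z)\in G'$. Since $H'$ is also cyclic, the same argument applies to $\psi^{-1}$. ∎

## 4. Abelian groups and the proof of Theorem C

A finite abelian $p$-group is known to be a direct factor of its normalised unit group. We need a projection that respects all subgroups. We obtain one from the logarithmic derivative, that is, from the Dennis trace.

**Lemma 4.1.** *Let $A$ be a finite abelian $p$-group. There is a homomorphism $\rho_A:V(kA)\to A$ which is the identity on $A$ and maps $V(kS)$ into $S$ for every subgroup $S\le A$.*

*Proof.* Fix a $\mathbb Z_p$-linear map $\ell:W\to\mathbb Z_p$ with $\ell(1)=1$. The map
$$\partial:WA\to WA\otimes_{\mathbb Z_p}A,\qquad \partial\Bigl(\sum w_gg\Bigr)=\sum w_gg\otimes g,$$
is a derivation. Define a group homomorphism
$$\operatorname{res}:WA\otimes_{\mathbb Z_p} A\to A,\qquad\Bigl(\sum w_gg\Bigr)\otimes h\mapsto h^{\ell(w_1)}.$$
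The composite $\operatorname{res}\circ\,\partial$ is trivial.

The map $u\mapsto\operatorname{res}(u^{-1}\partial u)$ is a homomorphism $U(A)\to A$. It is the identity on $A$ and maps $U(S)$ into $S$. If $u=\exp(py)$, then $u^{-1}\partial u=\partial(py)$, so $u$ lies in the kernel. The map therefore factors through $V(kA)$. ∎

A *pair* $\mathbf A=(A,A_0)$ is an abelian $p$-group together with a subgroup. A morphism $\mathbf A\to\mathbf B$ is a homomorphism $A\to B$ mapping $A_0$ into $B_0$. Finite pairs have finite endomorphism rings in which idempotents split, so they satisfy the Krull–Schmidt theorem.

For a finite pair $\mathbf A$, put $V(\mathbf A)=(V(kA),V(kA_0))$. Let $M(A)$ be the finite abelian $p$-group with generators $e_g$ $(g\in A)$ and relations
$$e_1=0,\qquad pe_g=e_{g^p}.$$
Let $M(\mathbf A)$ be the pair formed by $M(A)$ and $\langle e_g:g\in A_0\rangle$. The rule $e_g\mapsto g$ defines a morphism $\varepsilon_{\mathbf A}:M(\mathbf A)\to\mathbf A$.

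Given a pair $\mathbf X$, call a function $f:A\to X$ *admissible* if
$$f(1)=1,\qquad f(g^p)=f(g)^p\ \ (g\in A),\qquad f(A_0)\subseteq X_0.$$
Such a function defines a morphism $\hat f:M(\mathbf A)\to\mathbf X$ by $e_g\mapsto f(g)$.

**Lemma 4.2.** *For a finite pair $\mathbf A$, the pair $V(\mathbf A)$ is isomorphic to the direct sum of $\mathbf A$ and a family of copies of $M(\mathbf A)$.*

*Proof.* By (2) and (3), $\Gamma$ induces a surjection $V(kA)\to WA/(p-\Phi)WA$ with kernel $A$. Note that $W\cdot 1\subseteq(p-\Phi)WA$, because $p-\varphi$ is bijective on $W$.

Write $|g|=p^{\nu(g)}$. The rule $wg\mapsto\varphi^{\nu(g)}(w)e_g$ is an additive bijection from $WA/W\cdot1$ to the free $W$-module on the symbols $e_g$ with $g\ne1$. It sends $(p-\Phi)(wg)$ to $\varphi^{\nu(g)}(w)(pe_g-e_{g^p})$, where $e_1=0$. Hence
$$WA/(p-\Phi)WA\cong W\otimes_{\mathbb Z_p}M(A).$$

We obtain a surjection $\gamma:V(kA)\to W\otimes M(A)$ with kernel $A$. By (2) for $A_0$, it maps $V(kA_0)$ onto $W\otimes\langle e_g:g\in A_0\rangle$. By Lemma 4.1, $(\rho_A,\gamma)$ is an isomorphism of pairs
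$$V(\mathbf A)\to\mathbf A\oplus(W\otimes M(\mathbf A)).$$
The lemma follows because $W$ is free over $\mathbb Z_p$. ∎

**Proof of Theorem C.** Let $\psi:kB\to kA$ be the given isomorphism. Then $|A|=|B|$ and $|A_0|=|B_0|$. We use induction on $|A|$.

*Step 1: we may assume that $\mathbf A$ and $\mathbf B$ have no common non-trivial direct summand.*

Suppose that $\mathbf A\cong\mathbf C\oplus\mathbf A_1$ and $\mathbf B\cong\mathbf C\oplus\mathbf B_1$ with $\mathbf C$ non-trivial. We use Lovász's counting argument [14].

The map $\psi$ is defined over a finite field $F$. Consider pairs $\mathbf Y=(Y,Y_0)$ consisting of a finite commutative $F$-algebra and a subalgebra, such as $F\mathbf A=(FA,FA_0)$. For every $\mathbf Y$,
$$|\operatorname{Hom}(F\mathbf A,\mathbf Y)|=|\operatorname{Hom}(F\mathbf C,\mathbf Y)|\cdot|\operatorname{Hom}(F\mathbf A_1,\mathbf Y)|,$$
and similarly for $\mathbf B$. The first factor is non-zero because of the augmentation map. So $F\mathbf A_1$ and $F\mathbf B_1$ have equally many morphisms to every $\mathbf Y$.

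Sort these morphisms by their images and use induction on $|Y|+|Y_0|$. It follows that there are also equally many morphisms that are surjective on both components. Taking $\mathbf Y=F\mathbf A_1$ gives such a morphism $F\mathbf B_1\to F\mathbf A_1$, and it is an isomorphism by dimension. By induction $\mathbf A_1\cong\mathbf B_1$, so $\mathbf A\cong\mathbf B$.

*Step 2: there is a morphism $\sigma:\mathbf B\to M(\mathbf B)$ with $\varepsilon_{\mathbf B}\sigma=\mathrm{id}$.*

The pair $\mathbf B$ is a direct summand of $V(\mathbf B)\cong V(\mathbf A)$. As it is finite, Lemma 4.2 shows that it is a summand of $\mathbf A\oplus M(\mathbf A)^{\oplus r}$ for some $r$. By Step 1 and the Krull–Schmidt theorem, it is a summand of $M(\mathbf A)^{\oplus r}$.

Every morphism $\kappa:M(\mathbf A)\to\mathbf B$ factors through $\varepsilon_{\mathbf B}$, by means of $e_g\mapsto e_{\kappa(e_g)}$. Hence the identity of $\mathbf B$ factors through $\varepsilon_{\mathbf B}$.

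*Step 3: we may assume that $\psi$ is defined over $\mathbb F_p$.*

Under pointwise multiplication, $\mathcal X=\operatorname{Hom}(\mathbf B,V(\mathbf A))$ is a closed subgroup of the algebraic group $V(kA)^B$. For $f\in\mathcal X$ and $t\in k$, put
$$f_t(g)=1+t^{|B|/|g|}\,(f(g)-1)\qquad(g\in B).$$
The function $f_t$ is admissible, since $kA$ is commutative of characteristic $p$. The map $t\mapsto\hat f_t\sigma$ is a polynomial map $k\to\mathcal X$. Its value at $0$ is the trivial homomorphism, and its value at $1$ is $f\varepsilon_{\mathbf B}\sigma=f$. So $\mathcal X$ is connected, and hence irreducible.

The elements of $\mathcal X$ whose linear extension $kB\to kA$ is bijective form a non-empty open subset $\mathcal I$, which is therefore irreducible. We have $\mathcal I=\psi\mathcal A$, where $\mathcal A$ is the group of $k$-algebra automorphisms of $kB$ that preserve $kB_0$. So the algebraic group $\mathcal A$ is connected.

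Let $\operatorname{Fr}$ raise matrix entries, taken with respect to the group bases, to the $p$-th power. It preserves $\mathcal I$ and $\mathcal A$. By Lang's theorem [13], there is $\alpha\in\mathcal A$ with $\psi^{-1}\operatorname{Fr}(\psi)=\alpha\operatorname{Fr}(\alpha)^{-1}$. Then $\psi\alpha$ is fixed by $\operatorname{Fr}$, and we replace $\psi$ by $\psi\alpha$.

*Step 4: construction of the group isomorphism.*

For $g\in B$ write
$$\psi(g)-1=\sum_{1\ne x\in A}f(g,x)(x-1),\qquad f(g,x)\in\mathbb F_p.$$
Taking $p$-th powers gives
$$f(g^p,y)=\sum_{x^p=y}f(g,x)\qquad(1\ne y\in A).\tag{6}$$

We lift the $f(g,x)$ to integers $\tilde f(g,x)$ that satisfy (6) and are zero whenever $f(g,x)=0$. This is done by induction on $|g|$, starting with $\tilde f(1,x)=0$. For fixed $g\ne1$, the equations for different $y$ involve disjoint sets of unknowns. If some term on the right of (6) is non-zero, we adjust its lift by a multiple of $p$ to obtain equality. Otherwise $f(g^p,y)=0$, and both lifted sides are zero.

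The function $h(g)=\prod_xx^{\tilde f(g,x)}$ is then admissible from $\mathbf B$ to $\mathbf A$.

Let $I$ be the augmentation ideal of $\mathbb F_pA$. The map $g\mapsto\psi(g)-1+I^2$ is a surjective homomorphism $d:B\to I/I^2\cong A/A^p$, and $h(g)A^p=d(g)$. So $\hat h$ reduces modulo $A^p$ to $d\varepsilon_{\mathbf B}$. Consequently the morphism $\hat h\sigma:\mathbf B\to\mathbf A$ reduces to $d$, and so maps $B$ onto $A$. Since $|A|=|B|$ and $|A_0|=|B_0|$, it is an isomorphism of pairs. ∎

## 5. Groups with metacyclic central quotient

We show that such a group is determined by data lying in its centre.

**Lemma 5.1.** *Let $G$ be non-abelian and put $Z=Z(G)$. The following are equivalent.*

1. *$G/Z$ is metacyclic.*
2. *$G'$ is cyclic and $G/Z$ is 2-generated.*
3. *There are $x,y\in G$ and a power $q$ of $p$ with $p\le q\le|G'|$ such that, with $a=[x,y]$,*
$$G=\langle x,y\rangle Z,\qquad G'=\langle a\rangle,\qquad a^x=a,\qquad a^y=a^{1+q}.$$

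*Proof.* (1)⇒(2). Write $G=\langle x,y\rangle Z$ with $\langle x\rangle Z$ normal. Then $a=[x,y]=x^rz$ for some integer $r$ and some $z\in Z$. So $a^x=a$ and $a^y=(xa)^rz=a^{1+r}$. Thus $\langle a\rangle$ is normal and equals $G'$.

(2)⇒(3). Put $n=|G'|$. The image of $G$ in $\operatorname{Aut}(G')=(\mathbb Z/n)^\times$ is generated by $1+q$ for a power $q$ of $p$ with $p\le q\le n$. Take generators $x,y$ of $G$ modulo $Z$. One of them, say $y$, generates this image.

After replacing $y$ by a power with exponent prime to $p$, we may assume that it acts as $1+q$. After multiplying $x$ by a power of $y$, we may assume that $x$ acts trivially. The group $G'$ is the normal closure of $[x,y]$, and all its subgroups are normal in $G$. So $G'=\langle[x,y]\rangle$.

(3)⇒(1). The element $c=ax^{-q}$ commutes with $x$, and $c^y=a^{1+q}(xa)^{-q}=c$. So $c\in Z$ and $x^y=x^{1+q}c$. ∎

For such a group, fix $x,y,a,q$ as in part 3 and put
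$$n=|G'|,\qquad b=a^{n/q},\qquad c=ax^{-q},\qquad P=G^n,\qquad Q=PZ^q.$$
We have $Z\cap G'=\langle b\rangle$, so $q=|Z\cap G'|$. By Lemma 2.1(3), $P$ is the set of $n$-th powers, and
$$P=\langle x^n,y^n\rangle Z^n\le Z,\qquad b=c^{n/q}x^n.\tag{7}$$
We add subscripts $G$ and $H$ when two groups are involved.

**Lemma 5.2.** *We have $|G:Z|=n^2$ and $Z\cap G^q=Q$. Moreover, $G$ is presented by the central subgroup $Z$ and generators $x,y$, subject to the relation $x^y=x^{1+q}c$ and the two relations giving the values of $x^n$ and $y^n$ in $Z$.*

*Proof.* The subgroup $\langle x\rangle Z$ is abelian and normal, so every element of $G$ has the form $x^iy^jz$ with $i,j\geq0$ and $z\in Z$. We have $[x,y^j]=a^{[j]_{1+q}}$ and $[x^i,y]=a^i$. Hence $x^iy^j$ is central exactly when $n$ divides both $i$ and $j$. This gives $|G:Z|=n^2$.

The presented group maps onto $G$ and has order at most $n^2|Z|$, so it is $G$.

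The normal subgroup $(\langle x\rangle Z)^q=\langle x^q\rangle Z^q$ contains $(G')^q$. By Lemma 2.1(3), $G^q$ therefore consists of the elements $x^{qi}y^{qj}z^q$. The central ones form the subgroup $\langle x^n,y^n\rangle Z^q=Q$. ∎

**Proposition 5.3.** *Let $G$ and $H$ be non-abelian with metacyclic central quotients and with the same $n$ and $q$. Suppose that an isomorphism $\theta:Z_H\to Z_G$ satisfies*
$$\theta(P_H)=P_G,\qquad\theta(b_H)=b_G,\qquad\theta(c_H)\in c_GQ_G.$$
*Then $G\cong H$.*

*Proof.* We omit the subscript $G$. Put $c_1=\theta(c_H)$, $z_1=\theta(x_H^n)$ and $z_2=\theta(y_H^n)$. By (7) for $H$,
$$P=\langle z_1,z_2\rangle Z^n,\qquad b=c_1^{n/q}z_1.$$
We first find $x_1,y_1\in G$ such that
$$G=\langle x_1,y_1\rangle Z,\qquad a=c_1x_1^q,\qquad x_1^n=z_1,\qquad y_1^n=z_2.\tag{8}$$

*Case $q<n$.* Write $c=c_1g^nz^q$ with $g\in G$ and $z\in Z$. Since $|G:C_G(G')|=n/q$, the element $xg^{n/q}z$ centralises $G'$. By Lemma 2.1(3), its $q$-th power is $x^qg^nz^qd^q$ for some $d\in G'$. Put $x_1=xg^{n/q}zd^{-1}$. Then
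$$c_1x_1^q=c_1x^qg^nz^q=cx^q=a,\qquad x_1^n=(ac_1^{-1})^{n/q}=z_1.$$

Since $p$ divides $n/q$, the elements $x_1$ and $x$ agree modulo $Z$ and the Frattini subgroup. So $G=\langle x_1,y\rangle Z$, and hence $P=\langle z_1,y^n\rangle Z^n$. Each of $y^n$ and $z_2$ therefore generates the cyclic $p$-group $P/\langle z_1\rangle Z^n$. Thus $z_2=z_1^iy^{nj}t^n$ for some integers $i,j$ with $p\nmid j$ and some $t\in Z$. Then $y_1=x_1^iy^jt$ gives (8).

*Case $q=n$.* Now $G/Z$ is a free $\mathbb Z/n$-module with basis $xZ,yZ$. There are two epimorphisms $G/Z\to P/Z^n$: the $n$-th power map, and the map given by $xZ\mapsto z_1Z^n$, $yZ\mapsto z_2Z^n$. By freeness, each factors through the other. By Lemma 2.2, applied to the opposite ring of $\operatorname{End}(G/Z)$, they differ by an automorphism of $G/Z$.

So there are generators $x_1,y_1$ of $G$ modulo $Z$ with $x_1^n\in z_1Z^n$ and $y_1^n\in z_2Z^n$. Multiplying them by central elements gives $x_1^n=z_1$ and $y_1^n=z_2$. Finally $a=b=c_1z_1=c_1x_1^q$, so (8) holds.

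*Conclusion.* In both cases $[x_1,y_1]$ generates $G'$. By Lemma 2.1(1), there is a positive integer $\mu$ with $[x_1,y_1^\mu]=a$, and $p\nmid\mu$. Put $X=x_1^\mu$ and $Y=y_1^\mu$. Then $x_1^Y=x_1a=x_1^{1+q}c_1$, so
$$X^Y=X^{1+q}c_1^\mu,\qquad X^n=z_1^\mu,\qquad Y^n=z_2^\mu.$$
By Lemma 5.2, the assignments
$$x_H\mapsto X,\qquad y_H\mapsto Y,\qquad z\mapsto\theta(z)^\mu\quad(z\in Z_H)$$
define a homomorphism $H\to G$. It is surjective, and both groups have order $n^2|Z|$. ∎

## 6. Proof of Theorem A

Let $\psi:kH\to kG$ be an isomorphism. If $G$ is abelian, apply [5] or Theorem C. Assume now that $G$ is non-abelian.

By the invariants recalled in §2, $H'$ is cyclic of order $n=|G'|$ and $|Z(H)\cap H'|=|Z(G)\cap G'|=q$. Also $H/Z(H)H'$ is 2-generated, and hence so is $H/Z(H)$. So §5 applies to both groups, with the same $n$ and $q$.

**Step 1: $\psi_Z(kP_H)=kP_G$ and $\psi_Z(kQ_H)=kQ_G$.**

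If $h\in H$ and $\psi(h)=\sum\alpha_gg$, then
$$\psi(h^n)\equiv\sum\alpha_g^ng^n\pmod{[kG,kG]}.$$
By (1), $\psi_Z(h^n)\in kP_G$. The same holds for $\psi^{-1}$, which gives the first equality. The second follows because the algebra $kQ$ is generated by $kP$ and the $q$-th powers of the elements of $kZ$.

**Step 2: for a suitable choice of $x_G$, we have $\psi_Z(b_H)=b_G$.**

Put $\bar G=G/(G')^q$ and $\bar H=H/(H')^q$, and let $\bar\psi:k\bar H\to k\bar G$ be the induced isomorphism. The derived subgroups $\langle\bar a_G\rangle$ and $\langle\bar a_H\rangle$ are central of order $q$. By Theorem B, $\bar\psi_Z(\bar a_H)=\bar a_G^{\,\lambda}$ for some $\lambda$ prime to $p$.

Replacing $x_G$ by $x_G^\lambda$ preserves the conditions of Lemma 5.1(3) and replaces $a_G,b_G,c_G$ by their $\lambda$-th powers. So we may assume that
$$\bar\psi_Z(\bar a_H)=\bar a_G.\tag{9}$$
By (1), this means that for some $\beta_g\in k$,
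$$\psi(a_H)\equiv a_G+\sum_{g\in G}\beta_g\,(ga_G^q-g)\pmod{[kG,kG]}.$$
Raise this congruence to the power $n/q$. By Lemma 2.1(1), $(ga_G^q)^{n/q}=g^{n/q}$, so the sum contributes nothing. Thus $\psi(b_H)\equiv b_G$, and (1) gives
$$\psi_Z(b_H)=b_G.\tag{10}$$

**Step 3: with the same choice, $\psi_Z(c_H)\in c_GV(kQ_G)$.**

We have $c_H\in H'H^q$. By Proposition 3.1 and Lemma 5.2, $\psi_Z(c_H)=zv$ for some $z\in Z_G$ and $v\in V(kQ_G)$. It remains to identify $z$ modulo $Q_G$.

By (1), the image of $\psi_Z(c_H)$ in $k\bar G$ is $\bar\psi_Z(\bar c_H)$. In $\bar G$ and $\bar H$ all $q$-th powers are central, and the argument of Step 1 gives $\bar\psi_Z(\bar x_H^{-q})\in V(k[\bar G^q])$. Using (9), we obtain
$$\bar z\bar v=\bar\psi_Z(\bar a_H)\,\bar\psi_Z(\bar x_H^{-q})\in\bar a_G\,V(k[\bar G^q]).$$
Passing to $k[G/G^q]$ gives $zG^q=a_GG^q=c_GG^q$. Hence $c_G^{-1}z\in Z_G\cap G^q=Q_G$, and
$$\psi_Z(c_H)\in c_GV(kQ_G).\tag{11}$$
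By Step 1 it follows also that $\psi_Z^{-1}(c_G)\in c_HV(kQ_H)$.

**Step 4: construction of $\theta$.**

With the retractions of Lemma 4.1, define group homomorphisms
$$\eta=\rho_{Z_G}\circ\psi_Z:Z_H\to Z_G,\qquad\eta'=\rho_{Z_H}\circ\psi_Z^{-1}:Z_G\to Z_H.$$
By Step 1 they are morphisms between the pairs $(Z_H,P_H)$ and $(Z_G,P_G)$. By Steps 2 and 3,
$$\eta(b_H)=b_G,\quad\eta(c_H)\in c_GQ_G,\qquad\eta'(b_G)=b_H,\quad\eta'(c_G)\in c_HQ_H.$$

These maps need not be bijective. However, Step 1 and Theorem C provide an isomorphism of pairs $\theta_0:(Z_H,P_H)\to(Z_G,P_G)$.

Morphisms of these pairs respect the subgroups $Q=PZ^q$. So the finite ring $E=\operatorname{End}(Z_G,P_G)$ acts on $Z_G\times(Z_G/Q_G)$. The elements
$$\xi=(b_G,\;c_GQ_G),\qquad\xi'=(\theta_0(b_H),\;\theta_0(c_H)Q_G)$$
satisfy $\xi=(\eta\theta_0^{-1})\xi'$ and $\xi'=(\theta_0\eta')\xi$. By Lemma 2.2, $\xi=u\xi'$ for a unit $u\in E$.

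The isomorphism $\theta=u\theta_0$ satisfies the hypotheses of Proposition 5.3. Therefore $G\cong H$. ∎

### Example: the groups of order $p^{12}$

The groups left open in [9] are
$$G_u=\bigl\langle x,y\ \big|\ a=[x,y],\ a^{p^4}=1,\ a^x=a,\ a^y=a^{1+p^2},\ x^{p^4}=a^{-up^2},\ y^{p^4}=a^{p^2}\bigr\rangle,$$
where $u$ is taken modulo $p^2$ and $u\not\equiv0,-1\pmod p$. In the notation of [9], $x=b_1^{-1}$ and $y=b_2$. There $u$ is recovered only modulo $p$.

Here $n=p^4$, $q=p^2$ and $c^{p^2}=b^{1+u}$. Moreover $Z=\langle c\rangle$, and $Q=\langle b\rangle$ has order $p^2$. Suppose that $kG_{u'}\cong kG_u$. The group $V(kQ)$ has exponent $p^2$, so raising (11) to the power $p^2$ and using (10) gives $b^{1+u'}=b^{1+u}$. Hence $u'\equiv u\pmod{p^2}$.
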